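# Joint CLT for Lipschitz eigenvalue statistics of several dependent sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a $k\times n$ matrix with independent standardized entries, and let $B_r=n^{-1}Q_rXX^*Q_r^*$, $1\le r\le R$. The $Q_r$ are arbitrary complex matrices of bounded norm with $O(n)$ rows. We prove that the variance of $\operatorname{tr}f(B_r)$ is bounded by a constant times the squared Lipschitz constant of $f$, provided that $\mathrm E|x_{ij}|^4\log^4(2+|x_{ij}|)$ is bounded. The entries may be discrete. With fourth moments only, the variance remains bounded when $f'$ is bounded and has a logarithmic modulus of continuity. We deduce a joint central limit theorem for such statistics, with an explicit covariance. It requires no commutativity, diagonality or convergence of the population matrices. As an application we compare two overlapping groups of variables by a trace norm statistic.

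**Keywords:** large sample covariance matrices; central limit theorem; linear spectral statistics; Lipschitz test functions; Efron–Stein inequality.

## 1. Introduction

Many high dimensional procedures rest on the fluctuations of a linear spectral statistic (LSS) $\operatorname{tr}f(B)$ of a sample covariance matrix $B$. For one matrix and analytic $f$, these were identified by Bai and Silverstein (2004). When the same data are examined through several linear maps, one needs the joint law of several LSSs. The model is as follows.

- **(M1)** $X=(x_1,\dots,x_n)=(x_{ij})$ is a $k\times n$ array of independent complex variables with $\mathrm Ex_{ij}=0$ and $\mathrm E|x_{ij}|^2=1$.
- **(M2)** $Q_r$ is a nonrandom complex $p_r\times k$ matrix, and $B_r=n^{-1}Q_rXX^*Q_r^*$ for $1\le r\le R$.

Li, Li and Yao (2018) proved a joint CLT for this model with analytic test functions. They assume real $Q_r$, commuting population matrices with convergent joint spectral distributions, and either a vanishing fourth cumulant or diagonal $Q_r^*Q_r$.

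More is known for a single matrix. Zheng, Bai, Yao and Zhu (2017) allow any $k$. Najim and Yao (2016) remove the diagonality condition and treat $f\in C^3_c$. Ren, Han, Yang and Chen (2026) treat non-diagonal separable models with analytic $f$. For $Q=I$, Shcherbina (2011) reaches $f\in H^{3/2+\epsilon}$. As far as we know, this is the lowest Sobolev regularity obtained under a moment condition near four.

Variance bounds in terms of the Lipschitz constant are classical when the entries satisfy a Poincaré inequality, or under a convexity condition on $f$; see Guionnet and Zeitouni (2000) and Anderson and Zeitouni (2006). For Wigner matrices with all moments, Sosoe and Wong (2013) reach $H^{1+\epsilon}$. They also go below one derivative under moment matching, as do Landon and Sosoe (2022) in the bulk for smooth entry densities. Those results use precise local spectral laws.

We prove the Lipschitz bound for every population covariance of bounded norm, with a moment condition that is optimal up to a logarithm. No local law is used. The resulting joint CLT drops the structural assumptions of Li, Li and Yao (2018). Under a weaker Lindeberg condition than theirs, it covers every $f$ with a bounded Hölder derivative. With the logarithmic moment, it covers every Lipschitz $f$ that is $C^1$ near the origin. These classes enlarge those of Shcherbina and of Najim and Yao already for $R=1$.

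Section 2 states the results and Section 3 gives the application. The proofs are in Section 4, with auxiliary lemmas in Appendix A.

## 2. Joint CLT for linear spectral statistics of $\{B_r\}$

### 2.1 Preliminaries

Put $A_r=Q_r^*Q_r$, and let $q_{ir}$ be the $i$th column of $Q_r$. By Silverstein and Bai (1995), the equation
$$z=-\frac1{\underline m_r}+\frac1n\operatorname{tr}A_r(I+\underline m_rA_r)^{-1},\qquad z\in\mathbb C\setminus\mathbb R,$$
determines the Stieltjes transform $\underline m_r(z)$ of a probability measure on $[0,\infty)$, whose mean is $n^{-1}\operatorname{tr}A_r$. Set $U_r(z)=\underline m_rA_r(I+\underline m_rA_r)^{-1}$. The equation and its imaginary part give
$$1+z\underline m_r=\frac1n\operatorname{tr}U_r,\qquad \frac1n\|U_r\|_F^2=1-\frac{|\underline m_r|^2\,\Im z}{\Im\underline m_r}<1. \tag{2.1}$$

When $\mathrm Ex_{ij}^2=\theta$ for all $i,j$, put $\kappa_{ij}=\mathrm E|x_{ij}|^4-|\theta|^2-2$. With $U=U_r(z)$ and $U'=U_s(z')$, define
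$$\mathcal K_{rs}(z,z')=-\log\Big(1-\frac{\operatorname{tr}UU'}n\Big)-\log\Big(1-|\theta|^2\frac{\operatorname{tr}UU'^{\top}}n\Big)+\frac1{n^2}\sum_{i,j}\kappa_{ij}U_{ii}U'_{ii}. \tag{2.2}$$
For $r=s$, this kernel appears in Najim and Yao (2016) and Ren et al. (2026).

### 2.2 Main results

Everything except $R$ and the test functions may depend on $n$. The dimension $k$ is finite but unrestricted.

- **Assumption (a).** $p_r\le Dn$ and $\|Q_r\|\le1$. Any other norm bound reduces to this one by scaling.
- **Assumption (b).** $\mathrm E|x_{ij}|^4\le\nu$.
- **Assumption (c).** For all $r$ and $\delta>0$,
$$n^{-2}\sum_{i,j}|q_{ir}|^4\,\mathrm E|x_{ij}|^4\,1\{|q_{ir}||x_{ij}|>\delta\sqrt n\}\to0.$$
- **Assumption (d).** $\mathrm E|x_{ij}|^4\log^4(2+|x_{ij}|)\le\nu$.

Assumption (c) follows from (a) and (d). It also follows from the Lindeberg condition of Li, Li and Yao (2018). For a real $C^1$ function $f$ on $[0,\infty)$, let
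$$\|f\|_*=\|f'\|_\infty+\sup_{0<|x-y|\le1/2}|f'(x)-f'(y)|\log^4\frac1{|x-y|}.$$
This is finite whenever $f'$ is bounded and Hölder continuous, in particular for $f\in H^{3/2+\epsilon}$.

**Theorem 2.1.** *Under (a) and (b), there is $C=C(D,\nu)$ such that*
$$\operatorname{Var}\operatorname{tr}f(B_r)\le C\|f\|_*^2 .$$
*If (d) also holds, then every Lipschitz $f$ satisfies*
$$\operatorname{Var}\operatorname{tr}f(B_r)\le C\|f'\|_\infty^2 .$$

A fourth moment is necessary: for $f(x)=x$, $Q=I_p$ and i.i.d. entries, the variance is $(\mathrm E|x_{11}|^4-1)p/n$.

We extend test functions to the negative axis with constant slope $f'(0)$, or with slope zero if $f'(0)$ does not exist.

**Theorem 2.2.** *Assume (a)–(c), and let $f_{\ell r}$, $\ell\le L$, $r\le R$, be real functions. Suppose that either*

1. *$\|f_{\ell r}\|_*<\infty$ for all $\ell,r$; or*
2. *(d) holds, and each $f_{\ell r}$ is Lipschitz on $[0,\infty)$ and $C^1$ on some interval $[0,\tau]$, $\tau>0$.*

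*Then the vector $\big(\operatorname{tr}f_{\ell r}(B_r)-\mathrm E\operatorname{tr}f_{\ell r}(B_r)\big)_{\ell,r}$ has a bounded covariance matrix $\Sigma_n$, and the Lévy–Prokhorov distance between its law and $\mathcal N(0,\Sigma_n)$ tends to zero.*

*Suppose also that $\mathrm Ex_{ij}^2=\theta$ for all $i,j$. Then, for any two of the functions $f,g$,*
$$\lim_{h\downarrow0}\limsup_{n\to\infty}\big|\operatorname{Cov}(\operatorname{tr}f(B_r),\operatorname{tr}g(B_s))-\sigma_{n,h}\big|=0,$$
*where*
$$\sigma_{n,h}=\frac1{2\pi^2}\iint_{[-1/h,1/h]^2}f'(t)g'(u)\,\Re\big[\mathcal K_{rs}(t+\mathrm ih,u-\mathrm ih)-\mathcal K_{rs}(t+\mathrm ih,u+\mathrm ih)\big]\,dt\,du. \tag{2.3}$$

In particular, the vector converges in law whenever the kernels $\mathcal K_{rs}$ converge pointwise.

**Remark 1.** Centring concerns one matrix at a time. Suppose a marginal CLT with a deterministic centring is known, as in Zheng et al. (2017) for analytic $f$. Comparison with Theorem 2.2 shows that the expectation minus that centring converges to the marginal limiting mean. The joint CLT then holds with the same centring. If the eigenvalues lie in a fixed interval with probability tending to one, only the values of $f$ near that interval matter.

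**Remark 2.** Suppose the $A_r$ are real and commute, and either they are diagonal with constant $\kappa_{ij}$ or $\kappa_{ij}=0$. Then $-\mathcal K_{rs}$ is the finite-$n$ form of the function $g$ of Li, Li and Yao (2018), built from the joint spectrum of $(A_r,A_s)$. They state it with $T_r=Q_rQ_r^*$, which in general does not determine the cross-covariance. For example, $Q_1=(I_p,0)$ and $Q_2=(0,I_p)$ give $T_1=T_2$, although $B_1$ and $B_2$ are independent.

## 3. Application to overlapping groups of variables

Let $I_1,I_2\subset\{1,\dots,k\}$ each have $p$ elements, and let $B_r$ be the sample covariance matrix of the variables in $I_r$. Consider the null hypothesis that the $x_{ij}$ are i.i.d., real and standardized, and the contrast
$$W=\operatorname{tr}f(B_1)-\operatorname{tr}f(B_2).$$
Under this hypothesis $\mathrm EW=0$, so no bias correction is needed. The choice $f(x)=|x-1|$ compares the trace norm losses $\|B_r-I\|_1$.

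**Theorem 3.1.** *Let $p/n\to c>0$ and $\#(I_1\cap I_2)/p\to\varrho$. Assume the null hypothesis, with entry law and $f$ fixed and as in either case of Theorem 2.2. Write*
$$f(1+c+2\sqrt c\cos\phi)=\frac{\hat f_0}2+\sum_{\ell\ge1}\hat f_\ell\cos\ell\phi .$$
*Then $W$ converges in law to $\mathcal N(0,V)$, where*
$$V=\sum_{\ell\ge1}\ell(1-\varrho^\ell)\hat f_\ell^2+\frac12(\mathrm Ex_{11}^4-3)(1-\varrho)\hat f_1^2 .$$

When $V>0$, rejecting for $|W|>z_{\alpha/2}\sqrt V$ gives a test of asymptotic level $\alpha$. The covariance structure of overlapping Wishart matrices is due to Dumitriu and Paquette (2018). The new point is the regularity of $f$.

## 4. Proofs of the main theorems

### 4.1 Sketch and notation

Smoothing $f$ at scale $1/n$ changes its LSS by $O(1)$. For the smoothed function, changing one entry produces a gradient term, as in the Gaussian Poincaré inequality, and a remainder. An exact identity for quadratic forms reduces the remainder to a square integrability estimate for one resolvent entry. Large entries are handled after averaging over the small ones.

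Several tools are borrowed. The use of Poisson smoothing and dyadic decomposition follows Shcherbina (2011) and Sosoe and Wong (2013). Bounding a Schur complement through its imaginary part goes back to Erdős, Schlein and Yau (2009). The martingale scheme for smooth functions is that of Bai and Silverstein (2004).

We drop the index $r$. The symbol $\lesssim$ hides constants depending on $D$ and $\nu$. Write $\psi(x)=\min(x,x^2)$ and $P_\eta(t)=\eta/(\pi(t^2+\eta^2))$. Let $y_j=Qx_j/\sqrt n$. For $z=t+\mathrm i\eta$ with $\eta>0$, set
$$G=G_0=(B-z)^{-1},\qquad G_j=(B-y_jy_j^*-z)^{-1}\quad(j\ge1).$$
For $0\le j\le n$ put
$$K_j=Q^*G_jQ,\qquad \Gamma_j=\Im K_j\ge0,\qquad s_j=1+n^{-1}\operatorname{tr}K_j,\qquad \gamma_j=\Im s_j .$$
For $j\ge1$ put
$$S_j=1+n^{-1}x_j^*K_jx_j,\qquad b_j=1/S_j=1-y_j^*Gy_j,\qquad \beta_j=-\Im b_j=|b_j|^2\Im S_j .$$
We use the standard relations
$$G=G_j-b_jG_jy_jy_j^*G_j,\qquad Gy_j=b_jG_jy_j,\qquad |s_j-s_0|\le\frac1{n\eta},\qquad \|K_j\|\le\frac1\eta,$$
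$$\|K_j\|_F^2\le\|Q^*G_j\|_F^2=\frac{n\gamma_j}\eta,\qquad \int(\Gamma_j)_{ii}\,dt=\pi|q_i|^2,\qquad\int\gamma_j\,dt\le\pi D,\qquad\int\beta_j\,dt=\pi|y_j|^2 .$$
Also $\mathrm E|y_j|^4\lesssim1$ and $\mathrm E\operatorname{tr}B^2\lesssim n$.

### 4.2 A square integrability estimate

**Lemma 4.1.** *There are $\sigma\in(0,1/4)$ and $c>0$ such that, for all $j$ and all $\eta\ge1/n$,*
$$\mathrm E\operatorname{Leb}\{t:|s_j(t+\mathrm i\eta)|\le\sigma\}\lesssim e^{-cn\eta}.$$

*Proof.* By Lemma A.1, the set $\{t:|s_j|\le1/2\}$ has measure $O(1)$. It is empty for $\eta>2D$. So we may assume that $\eta\le2D$, that $n\eta$ is large, and that $Q\ne0$.

Call $l\ge1$ *typical* at $z$ if
$$\Im S_l\ge\gamma_l/2,\qquad |S_l-s_l|\le C_1\|K_l\|_F/n,\qquad |K_lx_l|\le C_1\|K_l\|_F .$$
Apply the Paley–Zygmund inequality to the first condition and Chebyshev's inequality to the others. For large $C_1$, the index $l$ is then typical with probability at least $c_0>0$, conditionally on the other columns.

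Apply Lemma A.3 with $\delta=c_0/2$ and the matrix $\Im G$. On an event $\mathcal E$ with $\mathrm P(\mathcal E^c)\le e^{-cn}$, we have for all $z$
$$\#\{l:\beta_l>\Lambda_1\gamma_0\}\le c_0n/2 . \tag{4.1}$$

Suppose that $l$ is typical, $|s_l|\le\sigma_0$ and $n\eta\ge1/\sigma_0$. Then $\|K_l\|_F/n\le\sigma_0$, so $|S_l|\lesssim\sigma_0$. The rank one formula for $G$ gives
$$n\gamma_0=\eta\|Q^*G\|_F^2\le2n\gamma_l+2\beta_l|K_lx_l|^2/n\lesssim n\gamma_l+\beta_l\gamma_l/\eta .$$
Since $\gamma_l\le2\beta_l|S_l|^2$ and $\beta_l\le1/|S_l|$, we get
$$\gamma_0\lesssim\beta_l\big(|S_l|^2+|S_l|/(n\eta)\big)\lesssim\sigma_0^2\beta_l .$$
Fix $\sigma_0<1/4$ so small that this forces $\beta_l>\Lambda_1\gamma_0$.

Let $w(a)=\mathrm E\operatorname{Leb}\{t:|s_0|\le a\}$ and $\epsilon=1/(n\eta)$. For $a+\epsilon\le\sigma_0$,
$$c_0\,\mathrm P(|s_0|\le a)\le\mathrm P(|s_l|\le a+\epsilon,\ l\text{ typical})\le\mathrm P(|s_0|\le a+2\epsilon,\ \beta_l>\Lambda_1\gamma_0).$$
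Average over $l$, use (4.1), and integrate in $t$. This gives
$$w(a)\le\tfrac12w(a+2\epsilon)+Ce^{-cn}.$$
Iterating $\lfloor\sigma_0n\eta/4\rfloor$ times from $a=\sigma_0/2$ yields $w(\sigma_0/2)\lesssim e^{-c'n\eta}$. Take $\sigma=\sigma_0/4$. ∎

**Lemma 4.2.** *There is a constant $\Lambda\ge1$ such that $b_j^\sharp=|b_j|1\{|b_j|>\Lambda\}$ satisfies, for all $\eta\ge1/n$,*
$$\mathrm E\int b_j^\sharp(t+\mathrm i\eta)^2dt\lesssim\frac1{n\eta},\qquad \mathrm E\int|1-b_j(t+\mathrm i\eta)|^2dt=2\,\mathrm E\int\beta_j^2\,dt\lesssim1 .$$

*Proof.* Drop the index $j$. We first show that the region $\mathcal B=\{z:\Im z\ge1/n,\ |b(z)|>2/\sigma\}$ satisfies
$$\mathrm E\operatorname{area}(\mathcal B)\lesssim1/n. \tag{4.2}$$
By Lemma 4.1, the part where $|s|\le\sigma$ contributes $O(1/n)$.

On the rest of $\mathcal B$ we have $|S-s|>|s|/2$. Where $|s|>\sigma$,
$$v:=\frac{\|K\|_F^2}{n^2|s|^2}\le\frac{\gamma}{n\eta|s|^2}\lesssim\frac{\min(1,\gamma)}{n\eta}.$$
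Condition on the other columns, and apply Lemma A.4(ii) and (iii) to the off-diagonal and diagonal parts of $(S-s)/s$. This gives
$$\mathrm P\big(|S-s|>|s|/2\big)\lesssim v^2+\sum_i\mathrm P\Big(|K_{ii}|\,\big||x_i|^2-1\big|>\sigma n/16\Big).$$
The first term is at most $C\gamma/(n\eta)^2$, whose integral over $\{\Im z\ge1/n\}$ is $O(1/n)$. By the area bound in Lemma A.1, the sum integrates to at most $Cn^{-2}\sum_i|q_i|^4\nu\lesssim1/n$. This proves (4.2).

Now fix $\eta$ and use a Calderón–Zygmund decomposition. Consider the nested dyadic intervals $I$ of lengths $2^m\eta$, $m\ge0$. Let $z_I$ lie at height $|I|$ above the centre of $I$. Call $I$ *large* if $|b(z_I)|>\Lambda_2$. By Lemma A.1, we can choose $\Lambda_2>1$ and then $\Lambda$ so that:

- for every large $I$, the box $I\times[|I|,2|I|]$ lies in $\mathcal B$;
- every $t$ with $|b(t+\mathrm i\eta)|>\Lambda$ lies in a large interval.

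Since $b\to1$ as $\Im z\to\infty$, each large interval lies in a maximal one. For a maximal $I$, comparison with its parent gives $|b(z_I)|\lesssim1$. Lemma A.2 then gives $\int_I|b(t+\mathrm i\eta)|^2dt\lesssim|I|^2/\eta$. The boxes of maximal intervals are disjoint, so
$$\int(b^\sharp)^2dt\lesssim\operatorname{area}(\mathcal B)/\eta .$$

Finally, $1-b$ is a Cauchy transform, so its real and imaginary parts have the same $L^2$ norm. The last claim follows from $\beta^2\le\Lambda\beta+(b^\sharp)^2$. ∎

### 4.3 The variance of a smoothed statistic

**Proposition 4.3.** *Assume (a) and (b). Let $1/n\le\eta\le1$ and $f'=g*P_\eta$, where $g$ is real and $|g|\le1$. Put $u_{ij}=\min(|q_i|^2|x_{ij}|^2,n)/(n\eta)$. Then*
$$\begin{aligned}\operatorname{Var}\operatorname{tr}f(B)\lesssim{}&\frac1n\mathrm E\operatorname{tr}Bf'(B)^2+\frac1{n\eta}\sup_{i,j}\mathrm E|x_{ij}|^4\log^4(2+u_{ij})\\&+\frac1{n^2}\sum_{i,j}|q_i|^4\,\mathrm E|x_{ij}|^4\log^2(1+u_{ij}).\end{aligned}$$

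*Proof.* By the Efron–Stein inequality, it suffices to sum over $j$ the expected variances with respect to column $j$. Fix $j$, freeze the other columns, and drop the index $j$.

Let $\chi$ be the spectral shift function of $B$ and $B-yy^*$, that is, the indicator of the intervals between corresponding eigenvalues. Then $\log S(z)=\int\chi(\lambda)(\lambda-z)^{-1}d\lambda$. Hence
$$F(x):=\operatorname{tr}f(B)-\operatorname{tr}f(B-yy^*)=\int f'\chi=\frac1\pi\int g(t)\arg S(t+\mathrm i\eta)\,dt,$$
with $\arg S\in[0,\pi)$.

**Step 1: first order terms.** For $v\in\mathbb C$,
$$\frac{S(x+ve_i)}{S(x)}=1+\alpha(x,v)+\frac{|v|^2}nbK_{ii},\qquad \alpha(x,v)=\frac{\bar v\,q_i^*Gy+v\,y^*Gq_i}{\sqrt n}. \tag{4.3}$$
Define
$$\Xi_i(x)=\frac{|q_i^*f'(B)y|}{\sqrt n}+\frac1n\int\big(|q_i^*Gy|^2+|y^*Gq_i|^2\big)dt .$$
The spectral theorem gives $\int g\,\Im\alpha\,dt=2\pi n^{-1/2}\Re(\bar v\,q_i^*f'(B)y)$. Therefore
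$$\Big|\int g\,\Im\alpha(x,v)\,dt\Big|\lesssim|v|\,\Xi_i(x),\qquad\int|\alpha(x,v)|^2dt\lesssim|v|^2\,\Xi_i(x). \tag{4.4}$$

Let $\lambda_a$ be the eigenvalues of $B$, and let $w_a$ be the squared moduli of the coordinates of $y$ in an eigenbasis. The matrices $\int Gyy^*G^*dt$ and $\int G^*yy^*G\,dt$ both have squared Frobenius norm
$$\sum_{a,a'}\frac{4\pi^2w_aw_{a'}}{4\eta^2+(\lambda_a-\lambda_{a'})^2}=\frac\pi\eta\int|1-b|^2dt .$$
For any matrix $C$ we have $\sum_i|q_i^*Cq_i|^2\le\|C\|_F^2$. Restoring the index $j$, Lemma 4.2 gives
$$\sum_{i,j}\mathrm E\,\Xi_{ij}^2\lesssim\frac1n\mathrm E\operatorname{tr}Bf'(B)^2+\frac1{n\eta}. \tag{4.5}$$

**Step 2: small entries.** Choose $M=M(\nu)\ge2$ so that each event $\{|x_i|\le M\}$ has probability at least $1/2$, and the conditional variance of $x_i$ on it is at least $1/2$. Let $J=\{i:|x_i|\le M\}$. Let $\mathcal H$ be generated by the other columns and the variables $x_i1\{|x_i|>M\}$. We bound the two terms in
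$$\operatorname{Var}F=\mathrm E\operatorname{Var}(F\mid\mathcal H)+\operatorname{Var}\mathrm E(F\mid\mathcal H).$$

For $i\in J$, obtain $x'=x+ve_i$ by resampling $x_i$ from its law conditioned on $|x_i|\le M$. Write
$$\rho=S(x')/S(x),\qquad\alpha=\alpha(x,v),\qquad\alpha'=\alpha(x',v),\qquad a=|v|^2bK_{ii}/n .$$
Since $S$ is quadratic in $x$,
$$\rho=1+\alpha+a,\qquad \rho\alpha'=\alpha+2a,\qquad\text{and so}\qquad\rho\,(1-\alpha'/2)=1+\alpha/2 . \tag{4.6}$$
The difference of the arguments of $S(x')$ and $S(x)$ is the principal argument of $\rho$. We claim that
$$\big|\arg\rho-\tfrac12\Im(\alpha+\alpha')\big|\lesssim|\alpha|^2+|\alpha'|^2 .$$
If $|\alpha|+|\alpha'|\le1/2$, this follows from (4.6). Otherwise it follows from $|\arg\rho|\le\pi$.

By (4.4), $|F(x')-F(x)|\lesssim\Xi_i(x)+\Xi_i(x')$. On $\{i\in J\}$, the vectors $x$ and $x'$ have the same law. The conditional Efron–Stein inequality gives
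$$\mathrm E\operatorname{Var}(F\mid\mathcal H)\lesssim\sum_i\mathrm E\,\Xi_i^2 .$$

**Step 3: one large entry.** For $|\zeta|>M$ and $i\in J$, let $\Delta_i(\zeta)$ be the change in $F$ when $x_i$ is replaced by $\zeta$. The function $\mathrm E(F\mid\mathcal H)$ depends on the independent variables $x_i1\{|x_i|>M\}$. Applying Efron–Stein to it, with $0$ as the comparison value, gives
$$\operatorname{Var}\mathrm E(F\mid\mathcal H)\le2\sum_i\int_{|\zeta|>M}\mathrm E\Big[1_{i\in J}\,\mathrm E(\Delta_i(\zeta)\mid\mathcal H)^2\Big]\,\mathrm P(x_i\in d\zeta). \tag{4.7}$$

Suppose first that $|q_i||\zeta|>\sqrt n$. The change in $F$ is at most the trace norm of the change in $B$. Hence $|\Delta_i(\zeta)|\lesssim|q_i|^2|\zeta|^2(1+|y|)/n$. These values contribute at most a constant times the last term of the proposition, because $u_{ij}\ge1$ for them.

Now let $|q_i||\zeta|\le\sqrt n$. Put $v_1=\zeta-x_i$, $\alpha_1=\alpha(x,v_1)$ and $\epsilon=4|\zeta|^2/n$. Take $x'$ as in Step 2. Given $x$, the event $|v|\ge1/2$ has probability bounded below, since $|v|\le2M$ and $\mathrm E(|v|^2\mid x)\ge1/2$. On this event we claim that
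$$\begin{aligned}&\Big|\arg\frac{S(x+v_1e_i)}{S(x)}-\Im\alpha_1-\frac{|v_1|^2}{2|v|^2}\Im(\alpha'-\alpha)\Big|\\&\qquad\lesssim|\alpha_1|^2+|\zeta|^2(|\alpha|^2+|\alpha'|^2)+\psi(\epsilon|bK_{ii}|).\end{aligned} \tag{4.8}$$
If $|\alpha|+|\alpha'|\le1/2$, then (4.6) gives $a=(\alpha'-\alpha)/2+O(|\alpha|^2+|\alpha'|^2)$. The claim then follows from (4.3) and the bound $|\arg(1+w)-\Im w|\lesssim\psi(|w|)$. Otherwise, bound the three terms on the left separately, using $1\lesssim|\alpha|^2+|\alpha'|^2$.

Integrate (4.8) against $g$, use (4.4), and average over $x'$. Writing $\mathrm E'$ for that average,
$$|\Delta_i(\zeta)|\lesssim|\zeta|^2\big(\Xi_i(x)+\mathrm E'\,\Xi_i(x')\big)+\int\psi(\epsilon|bK_{ii}|)\,dt . \tag{4.9}$$
The first term contributes $O(\sum_i\mathrm E\,\Xi_i^2)$ to (4.7).

**Step 4: the last integral in (4.9).** Put $u=|q_i|^2|\zeta|^2/(n\eta)$. We have $|K_{ii}|\le|q_i|^2/\eta$, so the weak type bound of Lemma A.1 gives
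$$\int_{|b|\le\Lambda}\psi(\epsilon|bK_{ii}|)\,dt\lesssim\epsilon|q_i|^2\log(1+u).$$
This accounts for the last term of the proposition.

It remains to treat $b^\sharp$. Let $z_m=t+\mathrm i2^m\eta$. Integrating the derivative bound of Lemma A.1 vertically gives
$$|K_{ii}(z_0)|\lesssim\sum_{m\ge0}\Gamma_{ii}(z_m).$$
Put $\xi_m=\epsilon\,b^\sharp(z_0)\Gamma_{ii}(z_m)$, so that $\xi_m\le4u2^{-m}b^\sharp$. Let $m_0=\lceil2\log_2(2+4u)\rceil$. Then $\xi_m\le2^{-m/2}b^\sharp$ for $m>m_0$.

The function $\psi$ is comparable to a convex function, and $\psi(\lambda x)\le\lambda^2\psi(x)$ for $\lambda\ge1$. Jensen's inequality with weights proportional to $(m+1)^{-2}$ therefore yields
$$\psi\Big(\sum_m\xi_m\Big)\lesssim\sum_{m\le m_0}\xi_m+\sum_{m>m_0}(m+1)^2\xi_m\min(1,2^{-m/2}b^\sharp).$$
For a random function $\phi$ with $0\le\phi(t)\le b^\sharp(t+\mathrm i\eta)$, set
$$Z_{im}(\phi)=\mathrm E\Big(\int\Gamma_{ii}(z_m)\phi(t)\,dt\ \Big|\ \mathcal H\Big).$$
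With $\phi_m=b^\sharp\min(1,2^{-m/2}b^\sharp)$, we have shown that
$$\mathrm E\Big(\int\psi(\epsilon b^\sharp|K_{ii}|)\,dt\ \Big|\ \mathcal H\Big)\lesssim\epsilon\log^2(2+u)\,Z_i, \tag{4.10}$$
where
$$Z_i=\sum_{m\ge0}\Big[\frac{Z_{im}(b^\sharp)}{(m+1)^2}+(m+1)^2Z_{im}(\phi_m)\Big].$$
Note that $Z_i$ does not depend on $\zeta$.

**Step 5: averaging over the small entries.** We claim that
$$\frac1n\mathrm E\sum_{i\in J}Z_{im}(\phi)^2\lesssim(m+1)\,\mathrm E\int\phi\,dt+2^{-m}\,\mathrm E\int(b^\sharp)^2dt . \tag{4.11}$$
Let $h=2^m\eta$, and define
$$V(t)=h^{-1}\int_{t-h}^{t+h}\phi,\qquad\gamma_J=n^{-1}\sum_{i\in J}\Gamma_{ii}(z_m).$$
By Lemma A.1, $\int\Gamma_{ii}(z_m)\phi\,dt\lesssim\int\Gamma_{ii}(z_m)V\,dt$. Since $\int\Gamma_{ii}\,dt\le\pi$, the Cauchy–Schwarz inequality gives
$$\frac1n\sum_{i\in J}Z_{im}(\phi)^2\lesssim\int\gamma_J\,\mathrm E(V\mid\mathcal H)^2dt .$$

Given $\mathcal H$, write $x=\mu+x^\circ$ with $\mu=\mathrm E(x\mid\mathcal H)$. The vector $x^\circ$ is supported on $J$, where its coordinates are independent, centred, bounded, and of variance at least $1/2$. With $\Gamma=\Gamma(z_m)$, the variable $\Im S(z_m)=x^*\Gamma x/n$ has conditional mean
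$$e\ge\mu^*\Gamma\mu/n+\gamma_J/2 .$$
Since $\|\Gamma\|\le1/h$, its conditional variance is at most
$$Cn^{-2}\big(|\Gamma\mu|^2+\|\Gamma_{J\times J}\|_F^2\big)\lesssim e/(nh).$$
By Chebyshev's inequality, the event $\Omega_t=\{\Im S(z_m)<\gamma_J/4\}$ satisfies
$$\gamma_J\,\mathrm P(\Omega_t\mid\mathcal H)\lesssim1/(nh)\le2^{-m}.$$
Consequently $\gamma_J\,\mathrm E(V1_{\Omega_t}\mid\mathcal H)^2\lesssim2^{-m}\mathrm E(V^2\mid\mathcal H)$.

Outside $\Omega_t$ we have $\gamma_J|b(z_m)|\le4$. Lemma A.2 gives $V\lesssim(m+1)|b(z_m)|$. Hence
$$\gamma_J\,\mathrm E(V1_{\Omega_t^c}\mid\mathcal H)^2\lesssim(m+1)\mathrm E(V\mid\mathcal H).$$
Integrating these two bounds in $t$ proves (4.11).

We have $b^\sharp\le(b^\sharp)^2$ and $\phi_m\le2^{-m/2}(b^\sharp)^2$. Minkowski's inequality, (4.11) and Lemma 4.2 now give
$$\Big(\mathrm E\sum_{i\in J}Z_i^2\Big)^{1/2}\lesssim\eta^{-1/2}\sum_m\big[(m+1)^{-3/2}+(m+1)^{5/2}2^{-m/4}\big]\lesssim\eta^{-1/2}.$$
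Insert (4.10) in (4.7) and sum over $j$. This produces the second term of the proposition. Together with (4.5), it completes the proof. ∎

### 4.4 Proof of Theorem 2.1

Let $k_\eta=2P_\eta-P_{2\eta}$. This is an even probability density with $k_\eta(t)\lesssim\eta^3(\eta+|t|)^{-4}$. It satisfies
$$(f*k_\eta)'=(2f'-f'*P_\eta)*P_\eta,\qquad|f-f*k_\eta|\lesssim\eta\,|f'|*P_\eta . \tag{4.12}$$

Assume (d) and take $\eta=1/n$. Then $|\operatorname{tr}(f-f*k_\eta)(B)|\lesssim\|f'\|_\infty$. Since $u_{ij}\le|x_{ij}|^2$, Proposition 4.3 gives $\operatorname{Var}\operatorname{tr}(f*k_\eta)(B)\lesssim\|f'\|_\infty^2$. This proves the second assertion.

For the first, let $\|f\|_*\le1$ and $\eta=2^{-m}$ with $1\le m\le\log_2n$. The derivative of $f*(k_\eta-k_{2\eta})$ is $g_m*P_\eta$, where
$$g_m=2f'-3f'*P_\eta+f'*P_{3\eta},\qquad\|g_m\|_\infty\lesssim m^{-4}.$$
Since $u_{ij}\le2^m$, Proposition 4.3 bounds the standard deviation of its LSS by $Cm^{-4}m^2$. These bounds are summable. The term $f*k_1$ is handled by the same proposition.

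At the last scale $\eta\asymp1/n$, the evenness of $k_\eta$ gives $|f-f*k_\eta|\lesssim n^{-1}\log^{-4}(n+1)$. This proves the first assertion. For fixed $m\ge1$, the same argument gives
$$\limsup_n\operatorname{Var}\operatorname{tr}(f-f*k_{2^{-m}})(B)\lesssim m^{-2}. \tag{4.13}$$
∎

### 4.5 Proof of Theorem 2.2

Fix $\eta\in(0,1]$ and let $f'=g*P_\eta$ with $g$ bounded. Under (c), the last two terms in Proposition 4.3 tend to zero. Using $\mathrm E\operatorname{tr}B^2\lesssim n$, we obtain, for every $H\ge1$,
$$\limsup_n\operatorname{Var}\operatorname{tr}f(B)\lesssim\sup_{[0,H]}f'^2+\|f'\|_\infty^2/H . \tag{4.14}$$
The constant does not depend on $g$ or $\eta$.

**Step 1: approximation.** Define $f_h$ by $f_h'=(f'1_{[-1/h,1/h]})*P_h$. We show that, in both cases of the theorem,
$$\lim_{h\downarrow0}\limsup_n\operatorname{Var}\operatorname{tr}(f-f_h)(B)=0. \tag{4.15}$$

In case 1, choose $m$ with $h\le2^{-m}<2h$. Use (4.13), and apply (4.14) to $f*k_{2^{-m}}-f_h$. The derivative of this function is bounded and tends to zero locally uniformly.

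In case 2, let $\|f'\|_\infty\le1$ and $d=f-f_h$. As $h\downarrow0$, the derivative $d'$ tends to zero in $L^2_{\rm loc}$ and uniformly on $[-\tau/2,\tau/2]$. Take $\eta=N/n$ with $N\ge1$ fixed. By Lemma 4.2 and $\mathrm E\operatorname{tr}B^2\lesssim n$,
$$\omega:=\frac1n\mathrm E\operatorname{tr}B\,(|d'|*P_\eta)(B)=\frac1{\pi n}\sum_j\mathrm E\int|d'|\beta_j\,dt\lesssim\|d'\|_{L^2[-H,H]}+\frac1H .$$
Proposition 4.3 gives
$$\operatorname{Var}\operatorname{tr}(d*k_\eta)(B)\lesssim\omega+\frac1N+\sup_{i,j}\mathrm E|x_{ij}|^4\log^2\Big(1+\frac{|x_{ij}|^2}N\Big).$$
By (d), the last two terms tend to zero as $N\to\infty$, uniformly in $n$.

By (4.12), $\Delta=|\operatorname{tr}(d-d*k_\eta)(B)|$ is at most $CN$. Separating the eigenvalues below and above $\tau/4$ gives
$$\mathrm E\Delta^2\lesssim N\,\mathrm E\Delta\lesssim N^2\Big(\sup_{[-\tau/2,\tau/2]}|d'|+\frac{\eta+\omega}\tau\Big).$$
Let $n\to\infty$, $h\to0$, $H\to\infty$ and $N\to\infty$, in this order. This proves (4.15).

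Now let $\mathcal D=\{z:|\Im z|>\max(C_0,|\Re z|)\}$, where $C_0$ is a large constant. By the Stone–Weierstrass theorem, $f_h'$ is a uniform limit of real-valued linear combinations of the functions $(\lambda-z)^{-1}$, $z\in\mathcal D$. In view of (4.14) and (4.15), it suffices to prove asymptotic normality for finitely many of the variables
$$\Phi_r(z)=\operatorname{tr}\log(B_r-z),\qquad z\in\mathcal D .$$

**Step 2: deterministic equivalents.** Fix $z\in\mathcal D$; from here on, constants may depend on $z$. Put $\tilde b=-z\underline m$ and $\Pi=A(\tilde bA-z)^{-1}$. By (2.1),
$$\tilde b\,\Pi=U,\qquad1/\tilde b=1+n^{-1}\operatorname{tr}\Pi .$$
Both $|\tilde b|$ and $|b_l|$ are at most $|z|/|\Im z|\le\sqrt2$, and $\|\Pi\|\le2/|\Im z|$. The resolvent identity gives
$$K_0-\Pi=\frac1n\sum_{l=1}^n\Pi\big(\tilde bK_0-b_lx_lx_l^*K_l\big),\qquad K_0=K_l-\frac{b_l}nK_lx_lx_l^*K_l . \tag{4.16}$$
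The difference $K_0-K_l$ has rank at most one and bounded norm.

For deterministic $C$ with $\|C\|\le1$, (4.16) and Lemma A.4(i) yield
$$\mathrm E\big|n^{-1}\operatorname{tr}C(K_0-\Pi)\big|\le O(n^{-1/2})+2DC_0^{-2}\max_l\mathrm E|b_l-\tilde b| .$$
On the other hand,
$$\mathrm E|b_l-\tilde b|\le O(n^{-1/2})+2\,\mathrm E|n^{-1}\operatorname{tr}(K_0-\Pi)| .$$
For large $C_0$, both left sides are therefore $O(n^{-1/2})$.

Taking the expected $(i,i)$ entry of (4.16) now gives $\mathrm E(K_0)_{ii}-\Pi_{ii}=o(1)|q_i|^2$. The second identity in (4.16) gives $\mathrm E|(K_0-K_l)_{ii}|^2\lesssim|q_i|^4/n^2$, so $\operatorname{Var}(K_0)_{ii}\lesssim|q_i|^4/n$ by Efron–Stein. Hence, uniformly in $i$ and $j$,
$$\mathrm E|(K_j)_{ii}-\Pi_{ii}|=o(1)|q_i|^2 . \tag{4.17}$$

**Step 3: asymptotic normality.** Let $\mathrm E_j$ denote conditional expectation given the first $j$ columns, and put $\varepsilon_j=(S_j-s_j)/s_j$. Then
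$$\Phi-\mathrm E\Phi=\sum_j(\mathrm E_j-\mathrm E_{j-1})\log(1+\varepsilon_j).$$
Here $|1+\varepsilon_j|$ is bounded below, so $|\log(1+\varepsilon_j)-\varepsilon_j|\lesssim\psi(|\varepsilon_j|)$. We claim that
$$\sum_j\mathrm E\,\psi(|\varepsilon_j|)^2\to0 . \tag{4.18}$$

By Lemma A.4(ii), the off-diagonal part of $\varepsilon_j$ has fourth moment $O(n^{-2})$. In the diagonal part, split $|x_{ij}|^2$ according to whether $|q_i||x_{ij}|\le\delta\sqrt n$, and centre both pieces. Since $|(K_j)_{ii}|\le|q_i|^2$, the first piece has fourth moment $O(n^{-2}+\delta^4/n)$. By (c), the second moments of the second piece sum to $o(1)$. Letting $\delta\downarrow0$ proves (4.18).

By Step 2, $1/s_j-\tilde b\to0$ in $L^2$. With $\widehat K_j=\mathrm E_jK_j$, we obtain
$$\Phi-\mathrm E\Phi=\sum_jY_j+o_{L^2}(1),\qquad Y_j=\frac{\tilde b}n\big(x_j^*\widehat K_jx_j-\operatorname{tr}\widehat K_j\big).$$
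The $Y_j$ are martingale differences. They satisfy the Lindeberg condition by (4.18) and Jensen's inequality.

Let primes refer to a second pair $(s,z')$. Lemma A.4(i) expresses $n^2\mathrm E_{j-1}Y_jY_j'$ as a bilinear form in $\widehat K_j$ and $\widehat K_j'$. Replacing one column changes these matrices by $O(1)$ in trace norm, so it changes the form by $O(1)$. By Efron–Stein, $\sum_j\mathrm E_{j-1}Y_jY_j'$ has variance $O(1/n)$.

The martingale CLT (Billingsley, 1995, Theorem 35.12), applied along subsequences to real linear combinations, now gives joint asymptotic normality. All approximations were made in $L^2$, so the Gaussian law may be taken with the exact covariance $\Sigma_n$.

**Step 4: the covariance.** Assume $\mathrm Ex_{ij}^2=\theta$. By Lemma A.4(i),
$$\mathrm EY_jY_j'=\frac{\tilde b\tilde b'}{n^2}\mathrm E\Big[\operatorname{tr}\widehat K_j\widehat K_j'+|\theta|^2\operatorname{tr}\widehat K_j\widehat K_j'^{\top}+\sum_i\kappa_{ij}(\widehat K_j)_{ii}(\widehat K_j')_{ii}\Big].$$
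By (4.17), the last term sums over $j$ to the last term of (2.2), up to $o(1)$.

For the first term, compute the primed matrices from an array that shares the columns $l<j$ with $X$ and is otherwise an independent copy. Then
$$n^{-1}\mathrm E\operatorname{tr}\widehat K_j\widehat K_j'=e_j+O(1/n),\qquad e_j=n^{-1}\mathrm E\operatorname{tr}K_0K_0' .$$
By (4.16),
$$e_j=\frac1n\mathrm E\operatorname{tr}\Pi K_0'+\frac1n\sum_l\mathrm E\Big[\frac{\tilde b}n\operatorname{tr}\Pi K_0K_0'-\frac{b_l}nx_l^*K_lK_0'\Pi x_l\Big].$$
For $l\ge j$, the matrix $K_0'$ is independent of $x_l$, and the summand is $o(1)$. For $l<j$, expanding $K_0'$ by (4.16) adds the term
$$\mathrm E\,b_lb_l'\,\frac{x_l^*K_lK_l'x_l}n\,\frac{x_l^*K_l'\Pi x_l}n=a\,e_j+o(1),\qquad a=\frac1n\operatorname{tr}UU' .$$
Since $|a|\le1/2$ for large $C_0$, we get, uniformly in $j$,
$$\tilde b\tilde b'e_j=\frac a{1-aj/n}+o(1).$$
Averaging over $j$ gives $-\log(1-a)+o(1)$.

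For the transposed term, the two added quadratic forms are $n^{-1}x_l^*K_lK_l'^{\top}\bar x_l$ and $n^{-1}x_l^\top K_l'^{\top}\Pi x_l$. Their conditional means carry the factors $\bar\theta$ and $\theta$. The same computation gives the second logarithm in (2.2). Thus
$$\operatorname{Cov}(\Phi_r(z),\Phi_s(z'))-\mathcal K_{rs}(z,z')\to0 \tag{4.19}$$
on $\mathcal D^2$, where the covariance is bilinear.

Both terms in (4.19) are analytic on $(\mathbb C\setminus\mathbb R)^2$, and locally bounded uniformly in $n$. For the first, use the martingale expansion and $|S_j|,|s_j|\ge|\Im z|/|z|$. For the second, use (2.1) and the fact that $|\Im\underline m_r|$ is locally bounded below, the underlying measure having mean at most $D$. By Vitali's theorem, (4.19) holds locally uniformly on $(\mathbb C\setminus\mathbb R)^2$.

Finally,
$$\operatorname{tr}f_h(B_r)=\text{const}+\frac1\pi\int_{-1/h}^{1/h}f'(t)\,\Im\Phi_r(t+\mathrm ih)\,dt .$$
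The covariance of $\operatorname{tr}f_h(B_r)$ and $\operatorname{tr}g_h(B_s)$ is therefore $\sigma_{n,h}+o(1)$. Theorem 2.1 and (4.15) complete the proof. ∎

### 4.6 Proof of Theorem 3.1

Here $A_r$ is the coordinate projection on $I_r$, and $U_r=\underline m(1+\underline m)^{-1}A_r$. In the limit, $w=-\sqrt c\,\underline m/(1+\underline m)$ solves $z=1+c+\sqrt c\,(w+1/w)$ with $|w|<1$. With $\kappa=\mathrm Ex_{11}^4-3$,
$$\mathcal K_{12}(z,z')\to-2\log(1-\varrho ww')+\kappa\varrho ww' .$$

The function $\log(\lambda-z)$ has cosine coefficients $-2w^\ell/\ell$. So the limit of $\mathcal K_{12}$ is the value, on two such functions, of the bilinear form
$$\mathcal C_\varrho(f,g)=\frac12\sum_{\ell\ge1}\ell\varrho^\ell\hat f_\ell\hat g_\ell+\frac\kappa4\varrho\hat f_1\hat g_1 .$$
By linearity, $\sigma_{n,h}\to\mathcal C_\varrho(f_h,f_h)$.

We have $f_h'\to f'$ boundedly almost everywhere. Parseval's identity then gives $\mathcal C_\varrho(f_h,f_h)\to\mathcal C_\varrho(f,f)$. The same argument with $\varrho=1$ gives the two variances. Hence $V=2\mathcal C_1(f,f)-2\mathcal C_\varrho(f,f)$, as claimed. ∎

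## 5. Discussion

The natural final form of Theorem 2.1 is the Lipschitz bound under Assumptions (a) and (b) alone. We have not proved this. With exactly four moments, we need a logarithmic modulus for $f'$; for all Lipschitz $f$, we need a logarithmic moment. The loss occurs only in the estimate of the last integral in (4.9). Lemmas 4.1 and 4.2 hold with fourth moments and no loss.

Two other questions remain open. We have not determined the deterministic bias for rough test functions. The results for Wigner matrices also suggest that Hölder exponents above $1/2$ should suffice. That would require control below the scale $1/n$, which our argument discards.

## Appendix A. Mathematical tools

In the first two lemmas, $\varphi(z)=c+\int(\lambda-z)^{-1}w(d\lambda)$ for $\Im z>0$. Here $c$ is real, and $w$ is a positive measure of finite mass $|w|$. The functions $K_{ii}$, $s$ and $-b$ have this form.

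**Lemma A.1.** *We have $|\varphi'(z)|\le\Im\varphi(z)/\Im z$. Hence $|\varphi|$ and $\Im\varphi$ change by bounded factors between points $z,z'$ with $\Im z\asymp\Im z'$ and $|z-z'|\lesssim\Im z$. For $a>0$,*
$$\operatorname{Leb}\{t:|\varphi(t+\mathrm i\eta)-c|>a\}\lesssim|w|/a,\qquad\operatorname{area}\{z:|\varphi(z)-c|>a\}\lesssim|w|^2/a^2 .$$

*Proof.* The derivative bound follows from the integral representation, and the comparison follows by integrating it. The first estimate is Kolmogorov's weak type inequality for the Hilbert transform, applied to $w*P_\eta$. For the second, let $E$ be a subset of finite area of the level set. Then
$$a\operatorname{area}(E)\le\iint_E|\varphi-c|\le2|w|\sqrt{\pi\operatorname{area}(E)} .\qquad∎$$

**Lemma A.2.** *Let $h\ge\eta$ and $I=[t-h,t+h]$. Then*
$$\int_I|\varphi(u+\mathrm i\eta)|\,du\lesssim h\log\frac{2h}\eta\,|\varphi(t+\mathrm ih)|,\qquad\int_I|\varphi(u+\mathrm i\eta)|^2du\lesssim\frac{h^2}\eta|\varphi(t+\mathrm ih)|^2 .$$

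*Proof.* Let $w_1$ be the restriction of $w$ to $[t-2h,t+2h]$, and let $\varphi_1$ be its Cauchy transform. Then $|w_1|\lesssim h\,\Im\varphi(t+\mathrm ih)$. Minkowski's inequality gives both bounds for $\varphi_1$. For $u\in I$,
$$|(\varphi-\varphi_1)(u+\mathrm i\eta)-(\varphi-\varphi_1)(t+\mathrm ih)|\lesssim\int\frac{h\,w(d\lambda)}{|\lambda-t-\mathrm ih|^2}=\Im\varphi(t+\mathrm ih).$$
Also $|\varphi_1(t+\mathrm ih)|\le|w_1|/h$. Hence $|\varphi-\varphi_1|\lesssim|\varphi(t+\mathrm ih)|$ on $I+\mathrm i\eta$. ∎

**Lemma A.3.** *Assume (a). For each $\delta>0$ there are $\Lambda_1,c>0$, depending only on $\delta$ and $D$, with the following property. With probability at least $1-e^{-cn}$, simultaneously for all $p\times p$ matrices $C\ge0$,*
$$\#\{l:x_l^*Q^*CQx_l>\Lambda_1\operatorname{tr}Q^*CQ\}\le\delta n .$$

*Proof.* We use an empirical process bound in the style of Mendelson (2015). Let $\mathcal U$ be the unit ball of the range of $Q^*$, a space of dimension at most $Dn$. Set
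$$Z=\sup_{u\in\mathcal U}\frac1n\sum_l\min\big(1,|\Re\,u^*x_l|/M\big).$$
Symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12) give $\mathrm EZ\le(1+4\sqrt D)/M$. For large $M$, the bounded differences inequality gives $Z\le\delta/4$ with probability at least $1-e^{-cn}$. On this event, every $u\in\mathcal U$ has $|u^*x_l|^2>2M^2$ for at most $\delta n/2$ indices $l$.

Take $\Lambda_1=40M^2$. The case $Q^*CQ=0$ is trivial, so normalize $\operatorname{tr}Q^*CQ=1$. Let $\xi$ be a circular complex Gaussian vector with covariance $Q^*CQ$. If $x_l^*Q^*CQx_l>\Lambda_1$, then with probability at least $e^{-1/2}-1/10>1/2$ over $\xi$, we have both $|\xi^*x_l|^2>20M^2$ and $|\xi|^2\le10$. Taking $u=\xi/\sqrt{10}$ and averaging over $\xi$ proves the claim. ∎

**Lemma A.4.** *Let $x$ have independent standardized entries with $\mathrm E|x_i|^4\le\nu$. Put $\theta_i=\mathrm Ex_i^2$ and $\kappa_i=\mathrm E|x_i|^4-|\theta_i|^2-2$. Let $C$ and $C'$ be deterministic matrices.*

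*(i) We have*
$$\operatorname{Cov}(x^*Cx,x^*C'x)=\operatorname{tr}CC'+\sum_{i,l}\bar\theta_i\theta_lC_{il}C'_{il}+\sum_i\kappa_iC_{ii}C'_{ii}.$$
*The forms $x^*Cx$, $x^\top Cx$ and $x^*C\bar x$ have variance $O(\|C\|_F^2)$.*

*(ii) $\mathrm E\big|\sum_{i\ne l}C_{il}\bar x_ix_l\big|^4\lesssim\|C\|_F^4$.*

*(iii) For independent centred variables $\xi_i$,*
$$\mathrm P\Big(\Big|\sum_i\xi_i\Big|>\frac14\Big)\lesssim\sum_i\mathrm P\Big(|\xi_i|>\frac1{16}\Big)+\Big(\sum_i\mathrm E|\xi_i|^2\Big)^2 .$$

*Proof.* Part (i) is a direct expansion. For (ii), decouple the two factors, and apply twice the bound $\mathrm E|\sum_ia_ix_i|^4\lesssim(\sum_i|a_i|^2)^2$ for vectors $a_i$. Part (iii) combines the Hoffmann-Jørgensen inequality (Ledoux and Talagrand, 1991, Proposition 6.7) with Kolmogorov's maximal inequality. ∎
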